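\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\O}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Extremely primitive exceptional groups]{A short proof of the classification of the extremely primitive exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-regular finite primitive group is extremely primitive if a point stabilizer is primitive on every nontrivial suborbit. Burness and Thomas proved that the only almost simple examples with socle of exceptional Lie type are $G_2(4)$ and $G_2(4).2$, in degree $416$. We give a short proof of their theorem, with no base sizes, fixed point ratios or machine computation. It rests on two uniform arguments in the linear space formed by the fixed point sets of the two-point stabilizers.
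\end{abstract}

\maketitle

\section{Introduction}

Consider a finite primitive group $G \leqs {\rm Sym}(\O)$ whose point stabilizer $H=G_\a$ is nontrivial. Following Mann, Praeger and Seress \cite{MPS}, one calls $G$ \emph{extremely primitive} if $H_\b$ is maximal in $H$ for every point $\b \ne \a$. The subject goes back to Manning \cite{Man}, who showed that $H$ is then faithful on each nontrivial suborbit. Every such group is affine or almost simple \cite{MPS}. For the affine groups we refer to \cite{BL,LV,MPS}, and for the groups with classical, alternating or sporadic socle to Burness, Praeger and Seress \cite{BPS1,BPS2}. The exceptional groups were settled by Burness and Thomas \cite[Theorem 1]{BT}, and our purpose is to give a short proof of their result. As in \cite{BT}, the socles $G_2(2)'$ and ${}^2F_4(2)'$ are allowed, while ${}^2G_2(3)' \cong {\rm L}_2(8)$ is not.

\begin{theorem}\label{t:main}
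The extremely primitive almost simple groups with socle of exceptional Lie type are precisely $G_2(4)$ and $G_2(4).2$, with point stabilizers ${\rm J}_2$ and ${\rm J}_2.2$, respectively.
\end{theorem}

The proof in \cite{BT}, which is the only earlier one we know, works through the maximal subgroups family by family. For the smaller subgroups it finds a trivial two-point stabilizer, by estimating fixed point ratios class by class. For the larger ones it constructs a non-maximal two-point stabilizer. Many groups over small fields are handled by computer.

We replace this analysis by two arguments. As observed by Lee and Verret \cite[Section 3]{LV} for a wider class of groups, the fixed point sets of the two-point stabilizers are the lines of a linear space on $\O$. Our first argument is a count in this space: $|\O| \leqs r^2$, where $r$ is at most the number of core-free maximal subgroups of $H$. When these subgroups are known, this forces $H$ to be \emph{large} in the sense of Alavi and Burness \cite{AB}.

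The second argument applies when ${\rm soc}(H)$ is a product of groups of Lie type in the defining characteristic, and it needs no information on how $H$ is embedded in $G$. Using the Borel--Tits theorem in both groups, we show that ${\rm soc}(H)$ is simple, and either has rank one or is defined over $\F_2$ (Theorem \ref{t:def}). Together, the two arguments leave a short list that can be finished by hand.

\begin{remk}
Some comments on our sources are in order.
\begin{itemize}
\item[(i)] No result of \cite{BT} is used. Like \cite{BT}, we rely on the published lists of maximal subgroups, and Section \ref{ss:sub} states what we take from them. We also use the Atlas \cite{ATLAS}, and one permutation rank from \cite{IS}. We do not recover the base size theorems of \cite{BT}.
\item[(ii)] The count in Lemma \ref{l:count} is a familiar one for linear spaces. It has an affine analogue in \cite[Section 4]{MPS}, and the case $r(K)=1$ is close to \cite[Lemma 2.4]{BT}.
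\item[(iii)] Three smaller ideas come from \cite{BT}: the use of root elements for parabolic subgroups, the choice of $K$ in the first row of Table \ref{tab:K}, and the comparison of ranks with indices in Lemma \ref{l:rank}.
\end{itemize}
\end{remk}

\noindent\textbf{Notation.} Except in the final paragraph of the paper, $G$ is extremely primitive and almost simple, and its socle $G_0$ is an exceptional group over $\F_q$ in characteristic $p$. We set
\[
n=|\O|, \quad H=G_\a, \quad H_0=H\cap G_0, \quad S={\rm soc}(H),
\]
and we write $\Fix(K)$ for the set of points fixed by $K$. Let $\Lie(p)$ be the class of simple groups of Lie type in characteristic $p$, omitting ${\rm Sp}_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ for $p=2$ and ${}^2G_2(3)'$ for $p=3$. The \emph{rank} of such a group is the rank of its $BN$-pair. If $G_0\in\Lie(p)$, we write $G_0=O^{p'}(\bar G_\s)$, where $\s$ is a Steinberg endomorphism of a simple adjoint algebraic group $\bar G$.

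\medskip
\noindent\textbf{Organisation.} Section \ref{s:prel} contains the counting lemma and the quoted results. The defining characteristic is treated in Sections \ref{s:def} and \ref{s:sub}. In Section \ref{s:large} we show that $H_0$ is large, and Section \ref{s:end} finishes the proof. In Sections \ref{s:def}--\ref{s:large} we assume $G_0\in\Lie(p)$, which only postpones $G_2(2)'$ and ${}^2F_4(2)'$ to the last section.

\section{Preliminaries}\label{s:prel}

\subsection{Extremely primitive groups}

By the Schreier conjecture, $G/G_0$ is solvable and the socle of an almost simple primitive group is never regular. In particular, $H_0\ne1$.

\begin{lem}\label{l:basic}
Let $\b\ne\a$.
\begin{itemize}
\item[{\rm (i)}] $H=SH_\b$ and $H_\b\ne1$. Moreover, $H_\b=N_H(D)$ whenever $1\ne D\trianglelefteq H_\b$.
\item[{\rm (ii)}] $S=F^*(H_0)$. Either $S$ is elementary abelian and regular on $\b^H$, or $S=T^k$ with $T$ nonabelian simple and $C_H(S)=1$.
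\item[{\rm (iii)}] $H_0$ is maximal in $G_0$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Corollary I, p.~821]{Man}, $H$ is faithful on $\b^H$, so the maximal subgroup $H_\b$ is core-free. If $H_\b=1$ then $|H|$ is prime and $G$ is a Frobenius group, which is absurd. This gives (i). Part (ii) is the usual description of the socle of a primitive group, together with the inclusion $S\leqs H_0$, which holds because $1\ne H_0\trianglelefteq H$ and $H/H_0$ is solvable.

By (i), $H_0$ and $H$ have the same orbits. So if $H_0<X\leqs G_0$, then $\a^X$ is invariant under $\la H,X\ra=G$. Thus $X$ is transitive and $X=G_0$.
\end{proof}

A \emph{line} is a set $\Fix(G_{\b\gamma})$ with $\b\ne\gamma$. If $\delta\ne\b$ is on this line, then $G_{\b\gamma}\leqs G_{\b\delta}<G_\b$, so $G_{\b\gamma}=G_{\b\delta}$. Hence two distinct points lie on a unique line. Since $N_H(H_\b)=H_\b$, an element of $H$ that preserves a line through $\a$ fixes it pointwise.

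For $K\leqs H$, let $r(K)$ be the number of lines through $\a$ contained in $\Fix(K)$. Equivalently, $r(K)$ is the number of distinct subgroups $H_\b$, $\b\ne\a$, containing $K$. Set $r=r(1)$.

\begin{lem}\label{l:count}
Let $K\leqs H_0$ and $N=N_{G_0}(K)$. If $N_\a$ is not normal in $N$, then
\[
|N:N_\a|\leqs r(K)^2-r(K)+1.
\]
In particular, $n\leqs r^2$.
\end{lem}

\begin{proof}
Let $\Gamma=\a^N\subseteq\Fix(K)$. At most $r(K)$ lines join a given point of $\Gamma$ to the others. If $\Gamma$ lay in a line, then $N_\a$ would be the kernel of $N$ on $\Gamma$, hence normal. So every line $L$ misses some $\gamma\in\Gamma$. The lines from $\gamma$ to the points of $L\cap\Gamma$ are distinct, whence $|L\cap\Gamma|\leqs r(K)$. Counting along the lines through $\a$ gives $|\Gamma|\leqs 1+r(K)(r(K)-1)$. For the last statement, take $K=1$.
\end{proof}

\subsection{Unipotent radicals}

Let $X$ be a direct product of groups in $\Lie(p)$, with parabolic subgroups $P$ and $P'$. We need three standard facts (see \cite[Section 2.8]{Car} and \cite[Sections 2.6, 3.1]{GLS}).
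\begin{itemize}
\item[(P1)] (Borel--Tits) If $D=O_p(N_X(D))$, then $N_X(D)$ is parabolic.
\item[(P2)] Every Borel subgroup containing $O_p(P)$ lies in $P$.
\item[(P3)] $(P\cap P')O_p(P)$ is parabolic, with unipotent radical $(P\cap O_p(P'))O_p(P)$.
\end{itemize}
The next lemma extends a well known lemma of Tits on overgroups of Sylow $p$-subgroups. Overgroups of unipotent radicals were studied by Timmesfeld \cite{Tim}, so we claim no novelty here, but we include a proof.

\begin{lem}\label{l:rad}
Let $X\in\Lie(p)$. If a proper subgroup $Y$ of $X$ contains the unipotent radical of a proper parabolic subgroup, then $O_p(Y)\ne1$.
\end{lem}

\begin{proof}
Suppose $O_p(Y)=1$, and choose a unipotent radical $Q=O_p(P)\leqs Y$ of maximal order. Fix a Borel subgroup $B\leqs P$, with root system $\Phi$ and root subgroups $X_c$. Then $Q=\la X_c : c\in\Phi^+\setminus\Phi_P\ra$, where $\Phi_P$ is the root system of the standard Levi factor. The highest root $a$ is dominant and lies outside the span of $\Phi_P$, and $X_a$ contains a nontrivial normal subgroup $Z$ of $B$.

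By the Baer--Suzuki theorem, $\la Z,Z^y\ra$ is not a $p$-group for some $y\in Y$. Write $y=bwb'$ in Bruhat form. Then $\la Z,Z^w\ra$ is not a $p$-group, and after conjugating $Y$ by $(b')^{-1}$ we have $\la Q,Q^w\ra\leqs Y$. Non-opposite root subgroups generate a $p$-group, so $X_a^w=X_{-a}$. Thus $Y$ contains $\la X_a,X_{-a}\ra$, and hence a representative $x$ of the reflection in $a$.

By (P3) and the choice of $Q$, we have $P\cap Q^x\leqs Q$. So the reflection sends no root outside $\Phi_P$ into $\Phi_P$, and therefore it preserves $\Phi_P$. As $a$ is outside the span of $\Phi_P$, it must be orthogonal to $\Phi_P$. Hence $Q$ contains the unipotent radical $Q_0=\la X_c:(c,a)>0\ra$, and $Y$ also contains the opposite radical $Q_0^x$. Now $\la Q_0,Q_0^x\ra$ is normalized by two opposite parabolic subgroups, so it equals $X$. This contradicts $Y<X$.
\end{proof}

\subsection{Subgroup structure}\label{ss:sub}

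Let $\mathcal F$ consist of the simple groups of Lie type of rank one, in any characteristic, together with
\begin{equation}\label{e:F}
\begin{gathered}
{\rm Alt}_m\ (7\leqs m\leqs18),\ {\rm M}_{11},\ {\rm M}_{12},\ {\rm M}_{22},\ {\rm J}_1,\ {\rm J}_2,\ {\rm J}_3,\ {\rm HS},\ {\rm Ru},\ {\rm Fi}_{22},\ {\rm Th},\\
{\rm L}_3(3),\ {\rm L}_3(4),\ {\rm L}_3(5),\ {\rm L}_4(3),\ {\rm L}_4(5),\ {\rm L}_5(2),\ {\rm U}_4(2),\ {\rm U}_4(3),\ {\rm U}_5(2),\ {\rm PSp}_4(5),\\
{\rm Sp}_6(2),\ {\rm Sp}_8(2),\ \O_7(3),\ \O_8^{\pm}(2),\ G_2(3),\ {}^3D_4(2),\ {}^2F_4(2)',\ F_4(2).
\end{gathered}
\end{equation}
As ${\rm L}_3(2)\cong{\rm L}_2(7)$ and ${\rm L}_4(2)\cong{\rm Alt}_8$, this includes every simple group of Lie type over $\F_2$ of untwisted rank at most $4$.

We call a maximal subgroup of $G_0$ a \emph{subfield subgroup} if it is $C_{G_0}(\psi)$ for a Steinberg endomorphism $\psi$ of which $\s$ is a proper power. These subgroups are almost simple, and they include the twisted types ${}^2G_2(q)<G_2(q)$, ${}^2F_4(q)<F_4(q)$ and ${}^2E_6(q^{1/2})<E_6(q)$.

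The first result we quote is an extract from the reduction theorem of Liebeck and Seitz \cite[Theorem 8]{LS03}, with the maximal rank subgroups listed in \cite[Tables 5.1, 5.2]{LSS} and the cross-characteristic simple subgroups in \cite{LS99}. For the families ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$ and ${}^2F_4$, see the complete lists in \cite[Chapter 8]{BHR} and \cite{Mal}.

\begin{thm}\label{t:LS}
Let $G_0\in\Lie(p)$ be exceptional, let $M$ be a non-parabolic maximal subgroup of $G_0$ and set $E=F^*(M)$.
\begin{itemize}
\item[{\rm (i)}] If $E$ is an elementary abelian $s$-group, then $M=s^3.{\rm SL}_3(s)$ or $E$ is a maximal torus. In the latter case, either $F(M/E)\ne1$, or $M/E\cong W(E_6)$ and $|E|\leqs s^6$.
\item[{\rm (ii)}] If $E=T^k$ with $T$ nonabelian simple, then $T\in\Lie(p)$, or $k=1$ and $T\in\mathcal F$.
\item[{\rm (iii)}] If $E\in\Lie(p)$ has untwisted rank at least $5$, then $M$ is a subfield subgroup or a subgroup of maximal rank.
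\end{itemize}
\end{thm}

The second is an extract from \cite[Theorem 5, Table 2]{AB}. The last two rows of Table \ref{tab:large} are from \cite{ATLAS}, and they list \emph{all} the maximal subgroups of those two groups for which $E$ is simple or elementary abelian.

\begin{thm}\label{t:AB}
Let $M$ be a non-parabolic maximal subgroup of $G_0$ with $|M|^3\geqs|G_0|$, and suppose $E=F^*(M)$ is simple or elementary abelian. Then $M$ is a subfield subgroup, or $M$ has maximal rank and $E\in\Lie(p)$ has rank at least $2$, or $(G_0,E)$ is in Table \ref{tab:large}.
\end{thm}

\begin{table}[ht]
\[
\begin{array}{ll}\hline
G_0 & E\\ \hline
E_6^{\epsilon}(q) & F_4(q),\ {\rm PSp}_8(q)\ (q\text{ odd}),\ {\rm Fi}_{22}\ (\epsilon=-,\ q=2)\\
F_4(q) & {\rm L}_4(3)\ (q=2),\ {}^3D_4(2)\ (q=3)\\
G_2(q),\ q\geqs3 & {\rm SU}_3(q),\ 2^3\ (q=3),\ {\rm L}_2(13)\ (q=3,4),\ {\rm J}_2\ (q=4),\\
 & {\rm U}_3(3)\ (q=5,7),\ {\rm J}_1\ (q=11)\\
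{}^3D_4(q) & G_2(q)',\ 7^2\ (q=2)\\
{}^2B_2(8) & 13\\
G_2(2)' & {\rm L}_2(7)\\
{}^2F_4(2)' & {\rm L}_3(3),\ {\rm L}_2(25),\ {\rm Alt}_6,\ 5^2\\ \hline
\end{array}
\]
\caption{The subgroups in Theorem \ref{t:AB}}\label{tab:large}
\end{table}

We also need a bound of the kind conjectured by Wall, but only for the groups in $\mathcal F$.

\begin{lem}\label{l:wall}
An almost simple group with socle $T\in\mathcal F$ has at most $|T|$ core-free maximal subgroups.
\end{lem}

\begin{proof}
Such a subgroup $M$ has $|T:M\cap T|$ conjugates, so we need $\sum|M\cap T|^{-1}\leqs1$, summing over the conjugacy classes. The maximal subgroups are known in every case \cite{ATLAS,BHR,NW,Wil}. For $T$ in \eqref{e:F} there are at most $21$ classes, and $|M\cap T|\geqs21$ for each.

Now let $T$ have rank one (see \cite[Tables 8.1, 8.2, 8.5, 8.6, 8.16, 8.43]{BHR}). For each $t\geqs4$, at most three classes have the same type as $T$ over a subfield $\F_t$, and for these $|M\cap T|\geqs(t^3-t)/2$. They contribute at most $\sum_{t\geqs4}6/(t^3-t)=1/4$. If $T$ is of type ${\rm L}_2$, the other classes (Borel, dihedral, ${\rm Alt}_4$ or ${\rm Sym}_4$, and ${\rm Alt}_5$) contribute at most $\frac1{10}+\frac26+\frac2{12}+\frac2{60}<\frac34$. In the remaining types there are at most $24$ other classes. All have $|M\cap T|\geqs14$ and at most two have $|M\cap T|<48$, so they contribute at most $\frac2{14}+\frac{24}{48}<\frac34$.
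\end{proof}

\section{Subgroups in the defining characteristic}\label{s:def}

Throughout this section, $S=T_1\times\cdots\times T_k$ with $T_i\cong T\in\Lie(p)$. Fix a Borel subgroup $B$ of $S$ and set $U=O_p(B)$ and $\Delta=\Fix(U)$. We will prove the following.

\begin{thm}\label{t:def}
With this notation:
\begin{itemize}
\item[{\rm (i)}] Every $p'$-element of $B$ centralizes a nontrivial $p$-element of $G_0$.
\item[{\rm (ii)}] $S$ is simple.
\item[{\rm (iii)}] Suppose $S$ has rank at least $2$. Then $S$ is defined over $\F_2$, and $\Delta=\{\a,\b\}$ with $B\leqs S_\b<S$. Moreover, $1+|P:P_\b|$ is a power of $2$ whenever $B\leqs P<S$.
\end{itemize}
\end{thm}

Let $I$ be the set of nodes of the Coxeter diagram of $S$. These label the classes of maximal parabolic subgroups of $S$, so $H$ acts on $I$. The \emph{cotype} of a parabolic subgroup is the set of labels of its maximal overgroups.

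\begin{lem}\label{l:par}
Let $P$ be a proper parabolic subgroup of $S$, and suppose $O_p(P)$ fixes $\b\ne\a$. Then $S_\b$ is a parabolic subgroup sharing a Borel subgroup with $P$. Its cotype is an $H$-orbit on $I$ which meets the diagram of every $T_i$.
\end{lem}

\begin{proof}
Since $H=SH_\b$ and $H_\b$ is core-free, $S_\b$ contains no $T_i$. By Lemma \ref{l:rad}, $O_p(S_\b\cap T_i)\ne1$ for some $i$, so $D=O_p(S_\b)\ne1$. Then $S_\b=N_S(D)$ by Lemma \ref{l:basic}(i), and the first claim follows from (P1) and (P2). The cotype is $H$-invariant because $H=SH_\b$. A nonempty proper invariant subset would give a subgroup $P'$ normalized by $H_\b$ with $S_\b<P'<S$, contrary to the maximality of $H_\b$.
\end{proof}

For $\b\in\Delta\setminus\{\a\}$ we therefore have $B\leqs S_\b$, and we write $J(\b)$ for the cotype of $S_\b$. Since $H_\b=N_H(S_\b)$, two such points $\b,\gamma$ lie on the same line through $\a$ if and only if $J(\b)=J(\gamma)$. Otherwise $J(\b)$ and $J(\gamma)$ are disjoint.

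\begin{lem}\label{l:reg}
$N_H(U)$ fixes $\Delta$ pointwise, and the setwise stabilizer of $\Delta$ in $G$ induces a regular group on $\Delta$.
\end{lem}

\begin{proof}
Let $\b\in\Delta\setminus\{\a\}$. Then $N_H(U)$ normalizes $B$ and preserves $J(\b)$, so it lies in $N_H(S_\b)=H_\b$. In particular, $\Delta=\Fix(U_1)$ for a Sylow $p$-subgroup $U_1\geqs U$ of $H$, so $N_G(U_1)$ is transitive on $\Delta$. Let $D$ be the pointwise stabilizer of $\Delta$ in $S$. An element of $H$ preserving $\Delta$ normalizes $D$, so it lies in $DN_H(U)$ by the Frattini argument, and hence it is trivial on $\Delta$.
\end{proof}

We now bring in the Lie structure of $G_0$. For $B\leqs P<S$, define
\[
Q=O_p(P),\quad \hat Q=O_p(N_{H_0}(Q)),\quad R=O_p(N_{G_0}(\hat Q)),\quad A=R/\hat Q.
\]
Note that $P$ acts on $A$ by conjugation.

\begin{lem}\label{l:A}
The group $A$ is nontrivial, and $\hat Qg\mapsto\a^g$ is a $P$-equivariant bijection from $A$ to $\a^R$. Both $\a^R$ and $\Delta$ lie in $\Fix(\hat Q)$.
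\end{lem}

\begin{proof}
We have $\hat Q\cap S=Q$, so $N_{H_0}(\hat Q)=N_{H_0}(Q)$ and thus $R\cap H=\hat Q$. This gives the bijection. If $R=\hat Q$, then $\hat Q$ is a unipotent radical in $G_0$ by (P1), and Lemma \ref{l:rad} gives $O_p(H_0)\ne1$, which is false. Finally, $\hat Q$ fixes $\a^R$ pointwise since $\hat Q\trianglelefteq R$. Also $[\hat Q,U]\leqs\hat Q\cap S\leqs U$, so $\hat Q$ fixes $\Delta$ pointwise by Lemma \ref{l:reg}.
\end{proof}

\begin{lem}\label{l:line}
$\Delta$ is a line, and $p$ divides $|\Delta|$.
\end{lem}

\begin{proof}
Lemma \ref{l:A} with $P=B$ shows that there is a point $\b\in\Delta\setminus\{\a\}$. Now take $P=S_\b$ and choose $1\ne a=\hat Qg\in C_A(U)$. If $U\leqs X\leqs C_P(a)$, then $g$ normalizes $X\hat Q$, so $g$ preserves $\Fix(X\hat Q)=\Fix(X)$. In particular, the $p$-element $g$ preserves $\Delta$. It moves $\a$, so it has no fixed point in $\Delta$ by Lemma \ref{l:reg}. Thus $p$ divides $|\Delta|$.

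The points $\gamma=\a^g$ and $\gamma'=\a^{g^{-1}}$ have the same stabilizer $C_P(a)$ in $P$. Comparing cotypes gives $J(\b)\cup J(\gamma)=J(\b)\cup J(\gamma')$, so $J(\gamma)=J(\gamma')$. Hence $\gamma',\a,\gamma$ lie on a line $L_1\subseteq\Delta$, and $g$ preserves $L_1$.

Suppose $\Delta\ne L_1$. Choose a second line $L_2\subseteq\Delta$ through $\a$ such that $\b\in L_1\cup L_2$, and a point $\delta\in L_2\setminus\{\a\}$. The subgroup $X=S_\gamma\cap S_\delta$ lies between $U$ and $P_\gamma=C_P(a)$. It has cotype $J(\gamma)\cup J(\delta)$, so $\Fix(X)=L_1\cup L_2$. Therefore $g$ preserves $L_2\setminus\{\a\}$. If $|L_2|=2$, then $g$ fixes $\delta$. Otherwise $g$ preserves $L_2$, and so it fixes the point $\a$ in which $L_1$ and $L_2$ meet. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:def}]
First take $P=B$. Then $B$ fixes $\a^R\subseteq\Delta$ pointwise, so it centralizes $R/\hat Q$, and (i) follows by coprime action.

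For (ii) and (iii) we may assume $|I|\geqs2$. Let $\b\in\Delta\setminus\{\a\}$ and let $P>B$ be the parabolic subgroup of rank one attached to a node in $J(\b)$. Then $P_\b=B$ and $|P:B|=t+1$, where $t$ is the order of a root subgroup of $T$. Let $V$ be a minimal nontrivial $P$-invariant subgroup of $A$, regarded as an irreducible $\F_pP$-module. A nonzero vector of $C_V(U)$ corresponds to a point of $\Delta\setminus\{\a\}$, so its stabilizer in $P$ is $B$ by Lemma \ref{l:line}. Thus $V$ is a nontrivial irreducible quotient of the permutation module on the cosets of $B$ in $P$.

This permutation module is $\F_p\oplus{\rm St}$, where ${\rm St}$ is the submodule of vectors with coordinate sum zero. As $U$ has two orbits on the cosets, $C_{\rm St}(U)$ is spanned by the single vector $(0,1,\dots,1)$, whose $P$-images span ${\rm St}$. So ${\rm St}$ is irreducible, and we get $|V|=p^t$ and $|C_V(U)|=p$. By Lemmas \ref{l:par} and \ref{l:A}, each vector of $V$ is fixed by one of the $t+1$ Borel subgroups in $P$. Hence
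\[
p^t-1\leqs(t+1)(p-1),
\]
which forces $p=t=2$. So $T$ is defined over $\F_2$, and being simple, it has rank at least $2$.

By Lemma \ref{l:par}, the only lines joining $\a$ to other points of $\Fix(\hat Q)$ are the three $P$-images of $\Delta$. Since $R$ preserves $\Fix(\hat Q)$, there are also just three such lines through each $\gamma\in\a^R$. As $C_V(U)\ne V$, we can choose $\gamma\notin\Delta$, and joining $\gamma$ to the points of $\Delta$ gives $|\Delta|\leqs3$. So $\Delta=\{\a,\b\}$ by Lemma \ref{l:line}.

Now let $P$ be any subgroup with $B\leqs P<S$. Lemma \ref{l:par} gives $\Fix(Q)=\{\a\}\cup\b^P$. The subset $\a^R$ is $P$-invariant and contains a point other than $\a$, so it is all of $\Fix(Q)$. Thus $1+|P:P_\b|=|A|$ is a power of $2$. Finally, suppose $k\geqs2$, and let $P$ be the parabolic subgroup of rank two attached to two nodes of $J(\b)$ in different factors. Then $P<S$ and $1+|P:P_\b|=1+|P:B|=10$, a contradiction.
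\end{proof}

\section{Subfield and maximal rank subgroups}\label{s:sub}

Here we dispose of three families in Theorem \ref{t:AB}.

\begin{lem}\label{l:subfield}
$H_0$ is not a subfield subgroup.
\end{lem}

\begin{proof}
Suppose $H_0=C_{G_0}(\psi)$. Take a $\psi$-stable Borel subgroup of $\bar G$, with a $\psi$-stable maximal torus and unipotent radical $\bar U$. The quotient of $\bar U$ by the product of the non-simple root subgroups is a direct product $\prod_O\bar U_O$, where $O$ runs over the $\psi$-orbits of simple roots. If $\s$ is transitive on $O$, pick $g_O\in\bar U_O$ fixed by $\s$ but not by $\psi$. Otherwise $O$ consists of two roots fixed by $\s$, and we pick a $\s$-fixed element $g_O\ne1$ in one of the two root subgroups. In both cases every coordinate of $g_O^{-1}g_O^\psi$ is nonzero. By Lang's theorem, $(g_O)_O$ lifts to some $g\in\bar U_\s\leqs G_0$. Then $u=g^{-1}g^\psi$ is a regular unipotent element, so $C_{\bar G}(u)$ is abelian \cite{Lou}.

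Let $\b=\a^g$, so $\b\ne\a$. If $h\in S_\b$, then $\psi$ fixes both $h$ and $ghg^{-1}$, so $h$ centralizes $u$. Thus $S_\b$ is abelian, and it is nontrivial because $H$ is almost simple and primitive on $\b^H$. Let $D\ne1$ be a Sylow subgroup of $S_\b$. Then $N_S(D)=S_\b$, so $D$ is a Sylow subgroup of $S$ with abelian normalizer. This contradicts Burnside's transfer theorem.
\end{proof}

\begin{lem}\label{l:mr}
If $H_0$ has maximal rank and $S\in\Lie(p)$, then $S$ has rank one.
\end{lem}

\begin{proof}
Suppose not, so that Theorem \ref{t:def}(iii) applies. We have $H_0=N_{G_0}(\bar X)$ and $S=O^{2'}(\bar X_\s)$, where $\bar X$ is $\s$-stable, connected and reductive. Fix a $\s$-stable maximal torus $\bar T$ in a $\s$-stable Borel subgroup of $\bar X$ containing $U$, and let $\Psi\subset\Phi$ be the root systems of $\bar X$ and $\bar G$. Since $S$ is simple and defined over $\F_2$, \cite[Table 5.1]{LSS} shows that $q=2$ and $(\Phi,\Psi)$ is one of the following, up to a graph automorphism of $F_4(2)$. (The subgroups $\O_8^+(2).{\rm Sym}_3$ and ${}^3D_4(2).3$ of $E_6^\epsilon(2)$ lie in $F_4(2)$, so Lemma \ref{l:basic}(iii) excludes them.)
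\[
\begin{array}{c|ccccccc}
\Phi & F_4 & E_6 & E_7 & E_8 & F_4 & E_7 & E_8\\
\Psi & D_4 & D_5 & E_6 & A_8 & B_4 & A_7 & D_8\\
\Lambda & \omega_1,\omega_3,\omega_4 & \omega_4,\omega_5 & \omega_1,\omega_6 & \omega_3,\omega_6 & \omega_4 & \omega_4 & \omega_8
\end{array}
\]
Here $\Lambda$ is the set of $\Psi$-dominant roots in $\Phi\setminus\Psi$, recorded as weights for $\Psi$ in Bourbaki's labelling.

Let $c\in\Lambda$. If $c'\in\Lambda$, then $c+c'$ is not a root, since it is $\Psi$-dominant but lies in neither $\Lambda$ nor $\Psi$. If $d\in\Psi$ and $(c,d)\geqs0$, then $c+d$ is too long to be a root (in $B_4$, no short root is orthogonal to $c$). So the root subgroups for $\Lambda$ generate their direct product $\bar Y$, which is $\s$-stable and centralizes $U$. A closed subgroup of $\bar Y$ normalized by $\bar T$ is a product of root subgroups, and $N_{\bar G}(\bar X)^0=\bar X$, so $\bar Y\cap N_{\bar G}(\bar X)=1$. The $\bar Y_\s$-orbit of $\a$ therefore consists of $2^{|\Lambda|}$ points of $\Delta=\{\a,\b\}$.

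Thus $\Lambda=\{c\}$ and $\b=\a^y$, where $\bar Y_\s=\la y\ra$. Let $P_c$ be the maximal parabolic subgroup of $S$ defined by the roots $d$ with $(c,d)\geqs0$. Then $y$ centralizes $O^{2'}(P_c)$, so $S_\b=P_c$. Now $S$ is one of ${\rm Sp}_8(2)$, ${\rm L}_8(2)$, ${\rm U}_8(2)$, $\O_{16}^+(2)$. Let $P\geqs B$ be the parabolic subgroup whose Levi factor has the nodes $\{2,3,4\}$, $\{3,4,5\}$, $\{3,4,5\}$, $\{5,6,7,8\}$ of $\Psi$, respectively. These Levi factors have type ${\rm Sp}_6(2)$, ${\rm L}_4(2)$, ${\rm U}_4(2)$, $\O_8^+(2)$, and $|P:P_\b|=135$, $35$, $27$, $135$. In no case is $1+|P:P_\b|$ a power of $2$.
\end{proof}

\begin{lem}\label{l:su3}
If $G_0=G_2(q)$ with $q\geqs3$, then $S\ne{\rm SU}_3(q)$.
\end{lem}

\begin{proof}
Otherwise $S$ is simple, and up to a graph automorphism it lies in the long root subgroup ${\rm SL}_3$ of $\bar G$. A Borel subgroup of $S$ contains $x={\rm diag}(\lambda,\lambda^{q-1},\lambda^{-q})$, where $\lambda$ has order $q^2-1$. The roots of $\bar G$ take the values $\lambda^{\pm i}$ on $x$, for $i=1$, $q-2$, $q-1$, $q$, $q+1$, $2q-1$. None of these values is $1$. So $x$ is regular and centralizes no nontrivial $p$-element, contrary to Theorem \ref{t:def}(i).
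\end{proof}

\section{Reduction to large subgroups}\label{s:large}

\begin{thm}\label{t:large}
$H_0$ is non-parabolic, $S$ is simple or elementary abelian, and $|H_0|^3\geqs|G_0|$.
\end{thm}

We need one more estimate, which does not require $G_0\in\Lie(p)$.

\begin{lem}\label{l:ab}
Suppose $S$ is an elementary abelian $s$-group. If $H/S$ has a nontrivial normal $s'$-subgroup, and in particular if $F(H_0/S)\ne1$, then $r\leqs|S|$.
\end{lem}

\begin{proof}
Let $Y/S$ be such a subgroup. Each $H_\b$ is the normalizer of $Y_\b$, which is a complement to $S$ in $Y$. By the Schur--Zassenhaus theorem, there are at most $|S|$ complements. Note that $F(H_0/S)$ is an $s'$-group, since $H/S$ is faithful and irreducible on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Suppose $H_0$ is a standard parabolic subgroup. Then $S$ is its unipotent radical, so $S$ is abelian and $S\cap H^g=1$ for all $g\notin H$, by Lemma \ref{l:basic}(ii). The Suzuki and small Ree groups have nonabelian Sylow $p$-subgroups, so $G_0$ has rank at least $2$. But if $g\notin H$ represents a simple reflection, then $S\cap H^g$ contains the highest root subgroup. So $H_0$ is non-parabolic. By Lemma \ref{l:count}, the inequality will follow once we show that $r\leqs|H_0|$.

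Suppose $S=T^k$ is nonabelian. If $T\in\Lie(p)$, then Theorem \ref{t:def} shows that $S$ is simple, and that it has rank one or is defined over $\F_2$. In the latter case its untwisted rank is at most $4$, by Theorem \ref{t:LS}(iii) and Lemmas \ref{l:subfield} and \ref{l:mr}. So $S\in\mathcal F$. By Theorem \ref{t:LS}(ii), the same conclusion holds if $T\notin\Lie(p)$. Hence $r\leqs|S|$ by Lemma \ref{l:wall}.

Finally, suppose $S$ is an elementary abelian $s$-group. By Theorem \ref{t:LS}(i) and Lemma \ref{l:ab}, we may assume that $H_0=s^3.{\rm SL}_3(s)$, or that $H_0/S\cong W(E_6)$ and $|S|\leqs5^6$. In both cases $H_0/S$ is $2$-generated and has order greater than $|S|$. So $S$ has at most $|S|^2<|H_0|$ complements in $H_0$, and every $H_\b$ is the normalizer of one of them.
\end{proof}

\section{The remaining groups}\label{s:end}

We now allow $G_0=G_2(2)'$ and ${}^2F_4(2)'$. By Theorems \ref{t:AB} and \ref{t:large} and Lemmas \ref{l:subfield} and \ref{l:mr}, the pair $(G_0,S)$ is in Table \ref{tab:large}. Theorem \ref{t:def}(iii) eliminates ${\rm PSp}_8(q)$, and it forces $q=2$ when $S=F_4(q)$ or $G_2(q)'$. Lemma \ref{l:su3} eliminates ${\rm SU}_3(q)$. The case $H_0=2^3.{\rm L}_3(2)<G_2(3)$ is impossible by Lemma \ref{l:basic}(ii), because this extension is nonsplit. This leaves finitely many pairs. Unless another source is given, the numerical data below are from \cite{ATLAS}.

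\begin{lem}\label{l:small}
$(G_0,H_0)$ is not in Table \ref{tab:r}.
\end{lem}

\begin{proof}
In the first three rows the bound on $r$ is given by Lemma \ref{l:ab}. In the others it is obtained by adding the indices of the core-free maximal subgroups of $H$, one from each class. In every row $n>r^2$, contrary to Lemma \ref{l:count}.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{llll}\hline
G_0 & H_0 & n & r\leqs\\ \hline
{}^2B_2(8) & 13{:}4 & 560 & 13\\
{}^3D_4(2) & 7^2{:}{\rm SL}_2(3) & 179712 & 49\\
{}^2F_4(2)' & 5^2{:}4{\rm Alt}_4 & 14976 & 25\\
{}^2F_4(2)' & {\rm Alt}_6.2^2 & 12480 & 91\\
G_2(4) & {\rm L}_2(13) & 230400 & 274\\
G_2(5),\ G_2(7) & {\rm U}_3(3).2 & \geqs484375 & 190\\
G_2(11) & {\rm J}_1 & >2\cdot10^9 & 13016\\
F_4(3) & {}^3D_4(2).3 & >10^{15} & 6\cdot10^6\\ \hline
\end{array}
\]
\caption{Cases with $n>r^2$}\label{tab:r}
\end{table}

\begin{lem}\label{l:K}
$(G_0,H_0)$ is not in Table \ref{tab:K}.
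\end{lem}

\begin{table}[ht]
\[
\begin{array}{lllll}\hline
G_0 & H_0 & K & |N:N_\a| & r(K)\leqs\\ \hline
{}^3D_4(2) & G_2(2) & {\rm L}_3(2) & 7 & 1\\
E_6(2) & F_4(2) & {}^3D_4(2) & 7 & 1\\
{}^2E_6(2) & F_4(2) & \O_8^+(2){:}3 & 3 & 1\\
F_4(2) & {\rm L}_4(3).2 & Z_5 & 90 & 5\\
G_2(3) & {\rm L}_2(13) & Z_3 & \geqs27 & 5\\ \hline
\end{array}
\]
\caption{Subgroups $K$ for Lemma \ref{l:count}, with $N=N_{G_0}(K)$}\label{tab:K}
\end{table}

\begin{proof}
By Lemma \ref{l:count}, it suffices to justify the last two columns and to check that $N_\a$ is not normal in $N$.

In the first three rows, $N_{{\rm Aut}(G_0)}(S)=H_0\times\la\tau\ra$ for a graph automorphism $\tau$. Since $C_H(S)=1$, it follows that $H=H_0$. Choose $K$ so that $K'$ is generated by long root elements. The only core-free maximal subgroup of $H$ containing $K$ is $N_H(K)$ (see \cite{ATLAS,NW}). The group $N$ is the maximal rank subgroup $(7\times K){:}2$, $(7\times K){:}3$ or $(3\times K){:}2$, respectively (see \cite[Table 5.1]{LSS}, and also \cite{Wil2} for ${}^2E_6(2)$). In each case $N/K$ is a Frobenius group with complement $N_\a/K$.

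In the fourth row, $|N|=14400$ and $|N_\a|=160$. The subgroup $C_{H_0}(K)$ has order $40$, so it is not normal in $C_{G_0}(K)=5\times{\rm Sym}_6$. A core-free maximal subgroup of $H$ containing $K$ meets $S$ in ${\rm U}_4(2){:}2$ or $(4\times{\rm Alt}_6){:}2$. There are two $S$-classes of the first kind, and $K$ lies in two members of each. It lies in one subgroup of the second kind. So $r(K)\leqs5$.

In the last row, $N_\a=D_{12}$ and $81$ divides $|N|$. Involution centralizers in $G_0$ have order $576$, so $N$ does not normalize $Z(N_\a)$. The possibilities for $S_\b$ are $13{:}6$, $D_{14}$, $D_{12}$ and ${\rm Alt}_4$. The first does not occur: it is the normalizer in $G_0$ of a Sylow $13$-subgroup, which therefore fixes only $\a$. As $K$ lies in one subgroup $D_{12}$ and four subgroups ${\rm Alt}_4$, we get $r(K)\leqs5$.
\end{proof}

Apart from $(G_2(4),{\rm J}_2)$, four pairs remain.

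\begin{lem}\label{l:rank}
$(G_0,S)$ is not one of
\[
(G_2(2)',{\rm L}_2(7)),\quad ({}^2F_4(2)',{\rm L}_3(3)),\quad ({}^2F_4(2)',{\rm L}_2(25)),\quad ({}^2E_6(2),{\rm Fi}_{22}).
\]
\end{lem}

\begin{proof}
The degrees are $36$, $1600$, $2304$ and $1185415168$, and the permutation ranks of $G_0$ are $4$, $4$, $7$ and $8$ (see \cite{ATLAS}, and \cite{IS} for the last). The groups $G$ and $G_0$ have the same subdegrees, and each nontrivial subdegree is the index of a core-free maximal subgroup of $H$.

In the first case these indices are $7,8$ if $H={\rm L}_2(7)$, and $8,21,28$ if $H={\rm PGL}_2(7)$. For neither group is $35$ a sum of three of them. In the second and third cases they are at most $234$ and $325$, respectively, and $1+3\cdot234<1600$ and $1+6\cdot325<2304$. In the last case each index is either $679311360>n/2$, or at most $17791488$. But $1+679311360+6\cdot17791488<n$.
\end{proof}

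\begin{proof}[Proof of Theorem \ref{t:main}]
We have shown that $(G_0,S)=(G_2(4),{\rm J}_2)$. Since $|{\rm Out}(G_2(4))|=2$, the pair $(G,H)$ is one of the two in the statement.

Conversely, $G_2(4)$ and $G_2(4).2$ act primitively on $416$ points, with stabilizers ${\rm J}_2$ and ${\rm J}_2.2$ and subdegrees $1$, $100$, $315$ \cite{ATLAS}. No proper subgroup of ${\rm J}_2$ has index $105$ or index less than $100$. So ${\rm J}_2$, and hence also ${\rm J}_2.2$, is primitive on both nontrivial suborbits.
\end{proof}

\end{document}
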